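\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\lcal}{\mathcal L}
\newcommand*{\pp}{\mathcal P}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\nn}{\mathcal N}
\newcommand*{\cpt}{\boldsymbol K}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title[The scope of the Wigner--Araki--Yanase theorem]
{Repeatable measurements and unbounded conserved quantities: the scope of the Wigner--Araki--Yanase theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

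\begin{abstract}
The Wigner--Araki--Yanase theorem states that an observable which admits an exact repeatable measurement commutes with every bounded additive conserved quantity. It is shown that boundedness cannot be dropped. A two-valued observable is constructed which does not commute with momentum, and yet is measured exactly and repeatably by a momentum conserving interaction. On the other hand, the theorem is proved for arbitrary selfadjoint conserved quantities under a Dini condition on the initial state of the apparatus. A finite moment of any positive order is sufficient. For localization in a finite union of intervals no condition is needed.
\end{abstract}
\maketitle

\section{Introduction}
The fact that conservation laws restrict quantum measurements was discovered by Wigner \cite{wig} and turned into a theorem by Araki and Yanase \cite{a-y}. Suppose that the interaction between a system and an apparatus conserves a quantity $L\otimes I+I\otimes L'$, where $L$ is bounded. The Wigner--Araki--Yanase (WAY) theorem says that every observable of the system which is measured exactly and repeatably commutes with $L$.

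Momentum, energy and orbital angular momentum are unbounded, so one has to ask whether the theorem holds for every selfadjoint $L$. Partial answers were obtained under additional assumptions on the disturbance of the state or on the domains involved (see \cite{s-s,gmrw} and the survey \cite{l-b}; for later developments see \cite{mml}). The special case of a particle on the line, with half-lines as both the observable and the pointer, was singled out by Shimony and Stein \cite{s-s2} and studied in \cite{bus,l-b}. The result closest to ours is due to Kuramochi and Tajima \cite{k-t}. They proved the theorem for unbounded $L$ and $L'$ with repeatability replaced by the Yanase condition, which requires the pointer to commute with $L'$. To the best of our knowledge, the question has remained open for the original hypothesis of repeatability.

In this paper we answer it in the negative (cf.\ Theorem \ref{main}). The system in our counterexample is a particle on the line with internal degrees of freedom, $L$ is its momentum, and the observable is the indicator of an open subset of the configuration space. The initial state of the apparatus can even be taken almost invariant under all translations. We also show that every counterexample has to be rather singular. The WAY theorem holds for arbitrary $L$, $L'$ and arbitrary observables as soon as the initial state of the apparatus satisfies a Dini condition (cf.\ Theorem \ref{dini}), and in particular when $L'$ has finite mean in this state. For localization in a finite union of intervals it holds for every apparatus and every pointer (cf.\ Theorem \ref{interv}).

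The counterexample has two ingredients. The first is a state of the apparatus, almost insensitive to translations, which nevertheless excludes with certainty one of finitely many scales for the distance between the particle and a lattice (cf.\ Section \ref{secex}). It allows us to move the particle at random without changing the value of the observable. The second is an exact measurement of a strongly continuous field of projections which does not disturb the base point (cf.\ Section \ref{secfi}). We borrow the use of the Hilbert matrix from Menshov's work on divergent orthogonal series \cite{men}, and the use of quasicentral approximate units from Arveson's approach \cite{arv,arv2} to Voiculescu's theorem \cite{voi}.

\section{Notation and terminology}
We write $\nbb=\{1,2,\ldots\}$ and $x_+=\max\{x,0\}$, and we denote by $\mathbf 1_A$ the indicator of a set $A$. Hilbert spaces are complex, projections are orthogonal, and $E^\perp=I-E$. By a \emph{group} on a Hilbert space we mean a strongly continuous one-parameter unitary group. If $\mathcal C$ is a nonzero Hilbert space, then the \emph{translation group} on $L^2(\rbb)\otimes\mathcal C$ is given by $(S_tf)(q)=f(q-t)$. Its generator is the momentum.

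The symbol $\cpt(\hh_1,\hh_2)$ stands for the space of compact operators from $\hh_1$ to $\hh_2$, and $\cpt(\hh)=\cpt(\hh,\hh)$. For a locally compact space $Y$ and a Banach space $\mathcal X$, we denote by $C_0(Y,\mathcal X)$ the space of norm continuous functions vanishing at infinity, with the supremum norm. We often use the fact that if a bounded net $X_i$ tends to $X$ strongly and $K$ is compact, then $\|(X_i-X)K\|\to0$.

For real symmetric kernels $k,k'$ on $\rbb\times\rbb$ we write $k\preceq k'$ if $k'-k$ is positive semidefinite. An even function $\gamma$ is identified with the kernel $\gamma(s-t)$, and $f\otimes g$ is the kernel $f(s)g(t)$. Products of kernels are taken pointwise.

\section{Repeatable measurements}
We begin with an elementary lemma. In measurement theory it expresses the equivalence of calibration and probability reproducibility (cf.\ \cite{blm}). A similar passage from absolute continuity to an intertwining relation occurs in \cite[Theorem 3.1]{jjs}.

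\begin{lem}\label{ac}
Let $V\colon\hh_1\to\hh_2$ be an isometry, and let $E$ and $F$ be spectral measures in $\hh_1$ and $\hh_2$ defined on the same $\sigma$-algebra. Then the following conditions are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] $\is{F(\cdot)Vf}{Vf}\ll\is{E(\cdot)f}{f}$ for all $f\in\hh_1$,
\item[(ii)] $\is{F(\cdot)Vf}{Vf}=\is{E(\cdot)f}{f}$ for all $f\in\hh_1$,
\item[(iii)] $F(\cdot)V=VE(\cdot)$.
\end{enumerate}
\end{lem}
\begin{proof}
Only (i)$\Rightarrow$(iii) needs an argument. Applying (i) to vectors in the ranges of $E(\varDelta)$ and $E(\varDelta)^\perp$, we get $F(\varDelta)^\perp VE(\varDelta)=0$ and $F(\varDelta)VE(\varDelta)^\perp=0$. This gives (iii).
\end{proof}

Let $E$ be a spectral measure in $\hh$. Consider a Hilbert space $\kk$ (the apparatus), a unit vector $\xi\in\kk$, a unitary operator $U$ on $\hh\otimes\kk$ and a spectral measure $Z$ in $\kk$ (the pointer). Put $Vf=U(f\otimes\xi)$. These data form a \emph{repeatable measurement} of $E$ if a set of values that has probability zero before the interaction still has probability zero afterwards, both for the pointer and for the system. By Lemma \ref{ac}, this means that
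\begin{align}\label{rep}
VE=(E\otimes I)V=(I\otimes Z)V.
\end{align}
In particular, the measurement is exact. For discrete $E$ this is the notion used in \cite{a-y}: each eigenspace is mapped into its tensor product with the corresponding eigenspace of the pointer. The measurement \emph{conserves} a group $S$ on $\hh$ if $\kk$ carries a group $R$ such that $U$ commutes with $S_t\otimes R_t$ for all $t\in\rbb$. As in \cite{k-t}, this is the meaning of the conservation of $L\otimes I+I\otimes L'$, where $L$ and $L'$ generate $S$ and $R$.

Since \eqref{rep} concerns each measurable set separately, from now on $E$ and $Z$ are single projections. The next lemma is a variant of the description of pure states by characteristic functions given in \cite{m-s}.

\begin{lem}\label{dil}
Let $S$ and $Q$ be groups, and $E$ and $Z$ be projections, on $\hh\neq\{0\}$ and $\ee$, respectively. Suppose that an isometry $V\colon\hh\to\hh\otimes\ee$ satisfies \eqref{rep} and
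\begin{align}\label{cov}
V^*(S_t\otimes Q_t)V=\chi(t)S_t,\quad t\in\rbb,
\end{align}
with a scalar function $\chi$. Then $E$ has a repeatable measurement which conserves $S$ and satisfies $\is{R_t\xi}{\xi}=\chi(t)$.
\end{lem}
\begin{proof}
Set $V_t=(S_t\otimes Q_t)VS_{-t}$. Then $V_s^*V_t=\chi(t-s)I$, so $\chi$ is continuous and positive definite. Write $\chi(t)=\is{R'_t\zeta}{\zeta}$, where $R'$ is a group on a Hilbert space $\mathcal R$ with a cyclic vector $\zeta$. The formula $U_0(f\otimes R_t'\zeta)=V_tf$ defines an isometry $U_0\colon\hh\otimes\mathcal R\to\hh\otimes\ee$ which intertwines $S\otimes R'$ and $S\otimes Q$. Now take $\kk=\mathcal R\oplus\ee$, $R=R'\oplus Q$, $\xi=\zeta\oplus0$, the pointer $0\oplus Z$ and the unitary operator
\begin{equation*}
U=\begin{bmatrix}0&U_0^*\\U_0&I-U_0U_0^*\end{bmatrix}.\qedhere
\end{equation*}
\end{proof}

\section{Two extensions of the WAY theorem}\label{secpos}
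Given a repeatable measurement of a projection $E$ which conserves $S$, we put
\begin{gather*}
E_t=S_tES_{-t},\quad Z_t=R_tZR_{-t},\quad V_tf=U(f\otimes R_t\xi),\\
\omega(\delta)=\sup_{|t|\le\delta}\|R_t\xi-\xi\|.
\end{gather*}
Then $\omega(\delta)\to0$ as $\delta\to0$, and $\|V_s-V_t\|\le\omega(|s-t|)$. Since $V_t=(S_t\otimes R_t)VS_{-t}$, we have
\begin{align}\label{rept}
V_tE_t=(E_t\otimes I)V_t=(I\otimes Z_t)V_t,\quad t\in\rbb.
\end{align}
For a finite rank projection $K$ on $\kk$ we set
\begin{align*}
\alpha_K(s,t)=\|(I\otimes K)V_sE_s^\perp E_t\|.
\end{align*}

\begin{lem}\label{basic}
Under the above assumptions, the following assertions hold\/{\em :}
\begin{enumerate}
\item[(i)] $\|E_sE_t-E_tE_s\|\le4\omega(|s-t|)$,
\item[(ii)] $\alpha_K(s,t)\to0$ as $|s-t|\to0$, uniformly for $s,t$ in bounded sets,
\item[(iii)] if $\|E^\perp E_t\|\to0$ as $t\to0$, then $E$ commutes with $S$.
\end{enumerate}
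\end{lem}
\begin{proof}
(i) Write $\omega=\omega(|s-t|)$. By \eqref{rept},
\begin{align*}
V_sE_sE_t-(E_s\otimes Z_t)V_t&=(E_s\otimes I)(V_s-V_t)E_t,\\
V_tE_tE_s-(E_s\otimes Z_t)V_s&=(I\otimes Z_t)(V_t-V_s)E_s.
\end{align*}
Hence $\|V_sE_sE_t-V_tE_tE_s\|\le3\omega$, and so $\|V_s(E_sE_t-E_tE_s)\|\le4\omega$.

(ii) Using \eqref{rept} at $s$ and then at $t$, we get
\begin{align*}
\alpha_K(s,t)\le\omega(|s-t|)+\|KZ_s^\perp Z_t\|.
\end{align*}
The last term equals $\|Z_tZ_s^\perp K\|$. It is jointly continuous and vanishes for $s=t$.

(iii) Put $\delta_t=\|E^\perp E_t\|$. Since $V^*V_t=\is{R_t\xi}{\xi}I$, \eqref{rept} yields
\begin{align*}
\is{R_t\xi}{\xi}E^\perp E_t=(VE^\perp)^*V_tE_t=V^*(E^\perp E_t\otimes Z^\perp)V_tE_t.
\end{align*}
Moreover, $\|(I\otimes Z^\perp)V_tE_t\|\le\omega(|t|)+\|VE^\perp E_t\|$. Therefore
\begin{align*}
(1-\omega(|t|))\delta_t\le\delta_t(\omega(|t|)+\delta_t).
\end{align*}
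For small $|t|$ this forces $\delta_t=\delta_{-t}=0$, that is, $E_t\le E$ and $E\le E_t$. Thus $E_t=E$ for small $|t|$, and hence for all $t$.
\end{proof}

Part (iii) contains the classical WAY theorem, because a group with a bounded generator is norm continuous. We now show that the required continuity can be supplied by the apparatus.

\begin{thm}\label{dini}
Let $S$ be an arbitrary group on $\hh$. If a projection $E$ has a repeatable measurement which conserves $S$ and satisfies
\begin{align}\label{dinic}
\sum_{k=0}^\infty\omega(2^{-k})<\infty,
\end{align}
then $E$ commutes with $S$.
\end{thm}
\begin{proof}
Fix a finite rank projection $K$. Let $s,t\in\rbb$, $m=(s+t)/2$ and $\omega=\omega(|s-t|)$. We claim that
\begin{align}\label{bisect}
\alpha_K(s,t)\le\max\{\alpha_K(s,m),\alpha_K(m,t)\}+11\omega.
\end{align}
Take a unit vector $f$ and set $g=E_s^\perp E_tf$, $g_1=E_mg$ and $g_2=E_m^\perp g$. By Lemma \ref{basic}(i),
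\begin{align*}
\|g_1-E_s^\perp E_mg_1\|&=\|E_sE_mE_s^\perp E_tf\|\le4\omega,\\
\|g_2-E_m^\perp E_tg_2\|&\le\|E_t^\perp E_m^\perp E_s^\perp E_tf\|\le8\omega.
\end{align*}
Consequently,
\begin{align*}
\|(I\otimes K)V_mg_1\|&\le\alpha_K(s,m)\|g_1\|+5\omega,\\
\|(I\otimes K)V_mg_2\|&\le\alpha_K(m,t)\|g_2\|+8\omega.
\end{align*}
By \eqref{rept}, the two vectors on the left lie in the ranges of $E_m\otimes I$ and $E_m^\perp\otimes I$, so they are orthogonal. As $\|g_1\|^2+\|g_2\|^2\le1$ and $5^2+8^2<10^2$, we obtain
\begin{align*}
\|(I\otimes K)V_mg\|\le\max\{\alpha_K(s,m),\alpha_K(m,t)\}+10\omega.
\end{align*}
Replacing $V_m$ by $V_s$ proves \eqref{bisect}.

Iterating \eqref{bisect} and using Lemma \ref{basic}(ii), we get $\alpha_K(0,t)\le11\sum_{k\ge0}\omega(2^{-k}|t|)$. This bound does not depend on $K$. Letting $K$ increase to $I$ gives
\begin{align*}
\|E^\perp E_t\|\le11\sum_{k=0}^\infty\omega(2^{-k}|t|).
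\end{align*}
By \eqref{dinic}, the right-hand side tends to $0$ with $t$. Now apply Lemma \ref{basic}(iii).
\end{proof}

\begin{cor}\label{logm}
Suppose that $E$ has a repeatable measurement which conserves $S$. Let $\mu$ be the distribution of the generator of $R$ in the state $\xi$. If $\int\log^a(2+|x|)\,d\mu(x)<\infty$ for some $a>2$, then $E$ commutes with $S$.
\end{cor}
\begin{proof}
Since $\|R_t\xi-\xi\|^2=\int|e^{itx}-1|^2d\mu(x)$, we have
\begin{align*}
\omega(\delta)^2\le\delta+4\mu(\{x\colon|x|>\delta^{-1/2}\}).
\end{align*}
By Markov's inequality, $\omega(2^{-k})=O(k^{-a/2})$.
\end{proof}

For the simplest position observables the condition \eqref{dinic} can be omitted.

\begin{thm}\label{interv}
Let $S$ be the translation group on $\hh=L^2(\rbb)\otimes\mathcal C$, and let $E$ be the multiplication by $\mathbf 1_A$, where $A$ is a finite union of intervals. If $E\neq0,I$, then no repeatable measurement of $E$ conserves $S$.
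\end{thm}
\begin{proof}
Suppose that such a measurement exists. Changing $A$ by a finite set and passing to $E^\perp$ if necessary, we find $a\in\rbb$ and $\delta>0$ such that $(a,a+\delta)\subseteq A$, $(a-\delta,a)\cap A=\varnothing$, and distinct points of $\partial A$ are more than $\delta$ apart. Given $n$, put $t_i=i2^{-n}\delta$, and let $\varPi_i$ be the multiplication by the indicator of $a+[t_{i-1},t_i]$ for $1\le i\le2^n$. Then $\varPi_i\le E_{t_i}^\perp E_{t_{i-1}}$. Set
\begin{align*}
X_n=\sum_iV_{t_{i-1}}\varPi_i,\qquad X_n'=\sum_iV_{t_i}\varPi_i.
\end{align*}
The subspaces $U(\varPi_i\hh\otimes\kk)$ are mutually orthogonal. Hence $X_n$ and $X_n'$ have norm $1$, and for $m\ge n$ each of $X_m,X_m'$ is within $\omega(2^{-n}\delta)$ of each of $X_n,X_n'$. Both sequences therefore converge in norm to an operator $X$ of norm $1$.

Fix $n$ and $i$. By \eqref{rept}, for $m\ge n$ the functions in the range of $X_m\varPi_i$ vanish off $A+[t_{i-1},t_i]$, and those in the range of $X_m'\varPi_i$ vanish off $(\rbb\setminus A)+[t_{i-1},t_i]$. Thus the functions in the range of $X\varPi_i$ vanish off $\partial A+[t_{i-1},t_i]$. For distinct $i$ these sets have null intersections. So for every finite rank projection $K$,
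\begin{align*}
\|(I\otimes K)X\|=\max_i\|(I\otimes K)X\varPi_i\|\le\omega(2^{-n}\delta)+\max_i\alpha_K(t_i,t_{i-1}).
\end{align*}
By Lemma \ref{basic}(ii), the right-hand side tends to $0$ as $n\to\infty$. Hence $X=0$, a contradiction.
\end{proof}

\section{Excluding a scale}\label{secex}
We now prepare the counterexample. In view of \eqref{cov}, we need curves in Hilbert space whose Gram kernels depend only on $s-t$. The following lemma corrects a kernel so that it has this property.

\begin{lem}\label{pad}
Let $\kappa$ be a real symmetric kernel and $\gamma$ a real even function such that $\pm\kappa\preceq\gamma$ and $\gamma(0)<1$. Then $|\kappa|\le\gamma(0)$, $|\gamma|\le\gamma(0)$, and the kernel $(1+\kappa)^{-1}(1-\gamma)^{-1}$ is positive semidefinite.
\end{lem}
\begin{proof}
The two bounds follow from the inequality $2|k(s,t)|\le k(s,s)+k(t,t)$ applied to $k=\gamma\pm\kappa$. The identity
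\begin{align*}
2(\gamma^{n+1}\pm\kappa^{n+1})=(\gamma+\kappa)(\gamma^n\pm\kappa^n)+(\gamma-\kappa)(\gamma^n\mp\kappa^n)
\end{align*}
and the Schur product theorem show that $\pm\kappa^n\preceq\gamma^n$ for all $n\in\nbb$. Hence the kernel $\sum_{n\ge1}(\gamma^n+(-\kappa)^n)/n$ is positive semidefinite, and so is its exponential.
\end{proof}

In what follows, finite sets carry the uniform probability measure.

\begin{pro}\label{excl}
Let $\ell,\eta>0$. Then there exist a nonempty finite set $D\subseteq\{32^{-k}\ell\colon k\ge2\}$, a separable Hilbert space $\nn$ and a continuous map $v\colon\rbb\to L^2(D;\nn)$ such that
\begin{enumerate}
\item[(i)] $\is{v(s)}{v(t)}=\chi(s-t)$, where $1-\eta\le\chi\le\chi(0)=1$,
\item[(ii)] $v(t)(d)=0$ whenever $\dist(t,\ell\zbb)\in[d/4,4d]$,
\item[(iii)] $v(0)$ is a constant function on $D$.
\end{enumerate}
\end{pro}
\begin{proof}
For $0<r\le\ell/2$, the periodic function $\Lambda_r(t)=(1-\dist(t,\ell\zbb)/r)_+$ has nonnegative Fourier coefficients with sum $1$. For $j\in\nbb$ put
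\begin{align*}
r_j=32^{-j}\ell,\quad\phi_j=2\Lambda_{8r_j}-\Lambda_{4r_j},\quad\gamma_j=2\Lambda_{8r_j}+\Lambda_{4r_j}.
\end{align*}
Then $\phi_j(t)=1$ if $\dist(t,\ell\zbb)\le4r_j$, and $\phi_j(t)=0$ if $\dist(t,\ell\zbb)\ge8r_j$. Since $|\hat\phi_j|\le\hat\gamma_j$ and $\sum_n\hat\gamma_j(n)=3$, the Cauchy--Schwarz inequality gives $\phi_j\otimes\phi_j\preceq3\gamma_j$.

Fix $N\in\nbb$, let $H=\sum_{i=1}^N1/i$, and define
\begin{align*}
g_k=\frac1H\sum_{0<|i|\le N}\frac{\phi_{k-i}}{i},\quad N<k\le2N.
\end{align*}
Clearly $g_k(0)=0$. If $\dist(t,\ell\zbb)\in[r_k/4,4r_k]$, then $\phi_j(t)=1$ for $j\le k$ and $\phi_j(t)=0$ for $j>k$, so $g_k(t)=1$. The number
\begin{align*}
M=\sup_{n\in\nbb,\,x\in\rbb}\Big|2\sum_{i=1}^n\frac{\sin ix}{i}\Big|
\end{align*}
is finite. It bounds the norm on $\ell^2(\zbb)$ of the convolution with $(1/i)_{0<|i|\le N}$. Therefore
\begin{align*}
\frac1N\sum_kg_k\otimes g_k\preceq\frac{M^2}{NH^2}\sum_{j=1}^{3N}\phi_j\otimes\phi_j\preceq\gamma':=\frac{3M^2}{NH^2}\sum_{j=1}^{3N}\gamma_j.
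\end{align*}
Set $\theta=\gamma'(0)^{1/2}=\sqrt{27}M/H$ and
\begin{align*}
\kappa=\frac1N\sum_k(1-g_k)\otimes(1-g_k)-1,\qquad\gamma=\theta+(1+\theta^{-1})\gamma'.
\end{align*}
As $\pm(g\otimes1+1\otimes g)\preceq\theta+\theta^{-1}g\otimes g$ for every real function $g$, we have $\pm\kappa\preceq\gamma$. Choose $N$ so large that $\gamma(0)=2\theta+\theta^2<\min\{1,\eta/2\}$. By Lemma \ref{pad}, there is a continuous curve $w$ in a separable Hilbert space $\nn$ with Gram kernel $(1-\gamma(0))(1+\kappa)^{-1}(1-\gamma)^{-1}$. Put
\begin{align*}
D=\{r_k\colon N<k\le2N\},\qquad v(t)(r_k)=(1-g_k(t))w(t).
\end{align*}
Then (ii) and (iii) hold, and (i) holds with $\chi=(1-\gamma(0))/(1-\gamma)\ge1-2\gamma(0)$.
\end{proof}

\section{Measuring continuous fields of projections}\label{secfi}
Throughout this section $\varOmega_n$, $n\in\nbb$, are compact metric spaces equipped with Borel probability measures of full support. We give $Y_n=(\rbb/\zbb)\times\varOmega_n$ the maximum metric and the product measure, and we let $Y$ be the disjoint union of the $Y_n$. For $y=(q,d)\in Y$ and $t\in\rbb$ we write $y-t=(q-t,d)$. We fix a separable Hilbert space $\lcal$ and a strongly continuous map $F$ from $Y$ to the projections on $\lcal$, and we put $G=2F-I$.

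Let $\pp=\bigoplus_{m\in\nbb}L^2(Y;\lcal)$. Denote by $P$ the group on $\pp$ which acts on each summand by $(P_tf)(y)=f(y-t)$, and by $\varGamma$ the unitary operator which acts on each summand as the multiplication by $G$. For a field of operators $W(y)\colon\lcal\to\pp\otimes\mm$, where $\mm$ is a separable Hilbert space, we set
\begin{align*}
W^\sharp(y)&=(\varGamma\otimes I)W(y)G(y),\\
c(W)(y,y')&=W(y)^*W(y')-G(y)W(y)^*W(y')G(y').
\end{align*}
The kernel $c(W)$ is additive under direct sums of the target spaces, and $c(W^\sharp)=-c(W)$. It vanishes exactly when a single projection in the target space reads off $F(y)$ for all $y$. We first make it small.

\begin{lem}\label{appr}
For every $\varepsilon>0$ there exists a strongly continuous field of isometries $T(y)\colon\lcal\to\pp$, with strongly continuous adjoint, such that
\begin{enumerate}
\item[(i)] $P_tT(y-t)=T(y)$ for all $y\in Y$ and $t\in\rbb$,
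\item[(ii)] $T^\sharp-T\in C_0(Y,\cpt(\lcal,\pp))$ and $\|T^\sharp-T\|\le\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $n$. We construct a quasicentral approximate unit as in \cite{arv}. Let $p_k$ be finite rank projections increasing to $I$. They form an approximate unit of the $C^*$-algebra $C(Y_n,\cpt(\lcal))$, of which $G$ is a multiplier. So the commutators $[G,p_k]$ tend to $0$ weakly in this algebra. By Mazur's theorem, applied to successive disjoint blocks of indices, there are finite rank operators $0=u_0\le u_1\le\cdots$ tending to $I$ strongly for which the numbers $\sup_{y\in Y_n}\|[G(y),u_m]\|$ are as small as we please. Put $a_m=(u_m-u_{m-1})^{1/2}$. Then $\sum_ma_m^2=I$. Since $\|a^{1/2}-b^{1/2}\|\le\|a-b\|^{1/2}$ for $a,b\ge0$, we may assume that
\begin{align*}
\|[G(y),a_m]\|\le\varepsilon2^{-m-n-1},\quad y\in Y_n.
\end{align*}
Choose $\delta_m>0$ such that $\|(G(y')-G(y))a_m\|\le\varepsilon2^{-m-n-1}$ whenever $y,y'\in Y_n$ and $\dist(y,y')\le\delta_m$. Let $e_m(y)\in L^2(Y_n)$ be the function $(\delta_m-\dist(y,\cdot))_+$ divided by its norm. Define
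\begin{align*}
T(y)f=\bigoplus_m e_m(y)\otimes a_mf,\quad y\in Y_n,\ f\in\lcal.
\end{align*}
This is an isometry satisfying (i). Its components are norm continuous in $y$, so $T$ and $T^*$ are strongly continuous. The $m$th component of $\varGamma T(y)-T(y)G(y)$ sends $f$ to the function
\begin{align*}
y'\longmapsto e_m(y)(y')\,\big(G(y')a_m-a_mG(y)\big)f.
\end{align*}
It has finite rank, is norm continuous in $y$, and has norm at most $\varepsilon2^{-m-n}$. Since $T^\sharp-T=(\varGamma T-TG)G$, we get (ii).
\end{proof}

Fix $\lambda\in(0,1)$, put $\varepsilon=2\lambda/9$, and take $T$ as in Lemma \ref{appr}. We call a field $W$ \emph{admissible} if
\begin{align}\label{adm}
W(y)f=T(y)f\otimes u+C(y)f,\quad y\in Y,\ f\in\lcal,
\end{align}
for some $\mm$, $u\in\mm$ and $C\in C_0(Y,\cpt(\lcal,\pp\otimes\mm))$. Admissibility is preserved by linear combinations, by finite direct sums and, owing to Lemma \ref{appr}(ii), by the operation $\sharp$. It is also preserved by multiplication on the right by elements of the $C^*$-algebra $\mathcal A=\mathbb CI+C_0(Y,\cpt(\lcal))$. If $W$ is admissible, then $y\mapsto W(y)^*W(y)$ belongs to $\mathcal A$. The field
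\begin{align*}
W_0=2^{-1/2}(T\oplus T^\sharp)
\end{align*}
is admissible and isometric, and $c(W_0)=0$. However, it lacks the covariance of $T$. Restoring a form of covariance produces a small error, and the next lemma shows how to cancel it.

\begin{lem}\label{corr}
Let $W$ and $\widetilde W$ be admissible fields of isometries with the same target space such that $\|\widetilde W-W\|\le\varepsilon$. Then there exists an admissible field of isometries $W'$ such that
\begin{align*}
c(\widetilde W)=c(W)-\lambda c(W').
\end{align*}
\end{lem}
\begin{proof}
Put $W_\pm=\frac12(\widetilde W+W)\pm\varepsilon^{-1}(\widetilde W-W)$. Then $\|W_\pm\|\le2$ and
\begin{multline}\label{polar}
W_+(y)^*W_+(y')-W_-(y)^*W_-(y')\\
=\frac2\varepsilon\big(\widetilde W(y)^*\widetilde W(y')-W(y)^*W(y')\big).
\end{multline}
Taking $y'=y$, we see that $W_+^*W_+=W_-^*W_-$ pointwise. Hence the field
\begin{align*}
B=(W_+^\sharp)^*W_+^\sharp+W_-^*W_-=GW_-^*W_-G+W_-^*W_-
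\end{align*}
commutes with $G$ pointwise. Moreover, $B\in\mathcal A$ and $0\le B\le8I$. Therefore
\begin{align*}
W'=\tfrac13\big(W_+^\sharp\oplus W_-\oplus W_0(9I-B)^{1/2}\big)
\end{align*}
is an admissible field of isometries, and its third summand contributes nothing to $c(W')$. By \eqref{polar},
\begin{equation*}
c(W')=\frac19\big(c(W_-)-c(W_+)\big)=-\frac2{9\varepsilon}\big(c(\widetilde W)-c(W)\big).\qedhere
\end{equation*}
\end{proof}

\begin{pro}\label{field}
For every $\lambda\in(0,1)$ there exist a separable Hilbert space $\ee$, a group $Q$ and a projection $Z$ on $\ee$, and a strongly continuous field of isometries $\varTheta(y)\colon\lcal\to\ee$ such that for all $y\in Y$ and $t\in\rbb$,
\begin{enumerate}
\item[(i)] $Z\varTheta(y)=\varTheta(y)F(y)$,
\item[(ii)] $\varTheta(y)^*Q_t\varTheta(y-t)=\chi(t)I$, where $\chi(t)\in[1-\lambda,1]$ does not depend on $y$.
\end{enumerate}
\end{pro}
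\begin{proof}
We construct admissible fields of isometries $W_j$ and $\widetilde W_j$, $j\ge0$, and groups $Q^{(j)}$ on the target spaces of $\widetilde W_j$, such that
\begin{gather}
c(\widetilde W_j)=c(W_j)-\lambda c(W_{j+1}),\label{tele}\\
\widetilde W_j(y)^*Q_t^{(j)}\widetilde W_j(y-t)=\chi_j(t)I,\quad0\le\chi_j\le1.\label{covj}
\end{gather}
The field $W_0$ has already been defined. Put $\widetilde W_0=2^{-1/2}(T\oplus T)$ and $Q^{(0)}=P\oplus P$. Then \eqref{covj} holds with $\chi_0=1$, and Lemma \ref{corr} provides $W_1$.

Suppose that $W_j$ is given for some $j\ge1$, and write it as in \eqref{adm}. For a field $X$ with the same target space set $X^\tau(y)=(P_\tau\otimes I)X(y-\tau)$. Then $W_j^\tau-W_j=C^\tau-C$. Since $C$ is uniformly continuous along the flow and its values form a relatively compact set of compact operators, the map $\tau\mapsto C^\tau$ is norm continuous. Choose $\delta>0$ such that $\|C^\tau-C\|\le\varepsilon$ for $|\tau|\le\delta$, and let $\rho=(2\delta)^{-1/2}\mathbf 1_{[-\delta,\delta]}$. Define a field $\widetilde W_j$ with target space $L^2(\rbb;\pp\otimes\mm)$, and a group on this space, by
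\begin{align*}
(\widetilde W_j(y)f)(\tau)=\rho(\tau)W_j^\tau(y)f,\qquad(Q_t^{(j)}g)(\tau)=(P_t\otimes I)g(\tau-t).
\end{align*}
Then $(Q_t^{(j)}\widetilde W_j(y-t)f)(\tau)=\rho(\tau-t)W_j^\tau(y)f$. So \eqref{covj} holds with $\chi_j(t)=\int\rho(\tau)\rho(\tau-t)\,d\tau$. Approximating $\tau\mapsto C^\tau$ by step functions, we see that $\widetilde W_j$ is admissible, with $\mm\otimes L^2(\rbb)$ in place of $\mm$. Furthermore, $\|\widetilde W_j-W_j\otimes\rho\|\le\varepsilon$ and $c(W_j\otimes\rho)=c(W_j)$. Lemma \ref{corr} now provides $W_{j+1}$.

Set
\begin{align*}
\varTheta=\bigoplus_{j\ge0}\big((1-\lambda)\lambda^j\big)^{1/2}\,\widetilde W_j,\qquad Q=\bigoplus_{j\ge0}Q^{(j)}.
\end{align*}
By \eqref{covj}, (ii) holds with $\chi=(1-\lambda)\sum_j\lambda^j\chi_j$. The kernels $c(W_j)$ are bounded by $2$, so \eqref{tele} gives
\begin{align*}
c(\varTheta)=(1-\lambda)\sum_{j\ge0}\big(\lambda^jc(W_j)-\lambda^{j+1}c(W_{j+1})\big)=(1-\lambda)c(W_0)=0.
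\end{align*}
Thus $F(y)\varTheta(y)^*\varTheta(y')F(y')^\perp=0$ for all $y,y'\in Y$. Hence (i) holds for the projection $Z$ onto the closed span of the subspaces $\varTheta(y)F(y)\lcal$, $y\in Y$.
\end{proof}

\section{The counterexample}
Proposition \ref{field} cannot be applied directly to the indicator of a set, because the indicator is discontinuous. We shall first shift the particle by a random amount. As a function of the new position, the old indicator then becomes a strongly continuous field of projections. The set has to be designed so that the shift does not change the value of the observable.

Fix $\lambda\in(0,1)$ and put $\ell_0=1/2$. For $b=1,2,\ldots$, apply Proposition \ref{excl} with $\ell=\ell_{b-1}$ and $\eta=2^{-b}\lambda$ to obtain $D_b$, $\nn_b$, $v_b$ and $\chi_b$, and set $\ell_b=\min D_b$. Then $\ell_{b-1}$ and all elements of $D_b$ are integer multiples of $\ell_b$, and
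\begin{align}\label{lac}
\max D_{b+1}\le\frac{\ell_b}{100},\qquad\sum_{c>b}\max D_c\le\frac{\ell_b}{99},\qquad b\ge0.
\end{align}
Let $h$ be the $1$-periodic function such that $h(x)=x$ on $[-\frac14,\frac14]$ and $h(x)=\frac12-x$ on $[\frac14,\frac34]$. For $r\ge0$ put
\begin{align*}
f_r(x)=\begin{cases}x+r&\text{if }x\le-r/2,\\-x&\text{if }|x|\le r/2,\\x-r&\text{if }x\ge r/2.\end{cases}
\end{align*}
Note that $|f_r(x)-x|\le r$ and
\begin{align}\label{zig}
f_r(x+r)=f_r(x-r)=x,\quad|x|\le r/2.
\end{align}
Let $\mathcal D=\prod_b(D_b\cup\{0\})$. For $q\in\rbb$ and $d\in\mathcal D$ define
\begin{align*}
z_0(q,d)=h(q),\quad z_b(q,d)=f_{d_b}(z_{b-1}(q,d)),\quad z(q,d)=\lim_{b\to\infty}z_b(q,d).
\end{align*}
By \eqref{lac}, $|z-z_b|\le\ell_b/99$, so $z$ is continuous. By induction, for given $q$ and $d$ there exist $k\in\zbb$ and $\iota_c\in\{-1,0,1\}$, $c\in\nbb$, such that
\begin{align}\label{digits}
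q=\frac k2+\sum_{c\le b}\iota_cd_c\pm z_b(q,d),\quad b\ge0.
\end{align}

Denote by $\varSigma$ the space $\{-1,1\}^\nbb$ with the product probability measure.

\begin{lem}\label{shift}
Let $q\in\rbb$, and let $d,d'\in\mathcal D$ be such that $d_bd_b'=0$ for all $b$.
\begin{enumerate}
\item[(i)] If $\dist(q,\ell_{b-1}\zbb)\notin[d_b'/4,4d_b']$ whenever $d_b'\neq0$, then
\begin{align*}
\sgn z\Big(q+\sum_b\sigma_bd_b',\,d+d'\Big)=\sgn z(q,d),\quad\sigma\in\varSigma.
\end{align*}
\item[(ii)] If $d_b'\neq0$ for infinitely many $b$, then $z(q-\sum_b\sigma_bd_b',d)\neq0$ for almost all $\sigma\in\varSigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $b\ge0$ put
\begin{align*}
s_b=\sum_{c>b}\sigma_cd_c',\quad x_b=z_b(q,d),\quad x_b'=z_b(q+s_0,d+d').
\end{align*}
Then $|s_b|\le\ell_b/99$. Call $b$ \emph{decisive} if $x_b$ and $x_b'$ have the same sign and both have modulus greater than $\ell_b/99$. If some $b$ is decisive, the conclusion follows from $|z-z_b|\le\ell_b/99$. Assume that none is. We show by induction that $x_b'=x_b\pm s_b$ for all $b$, which implies that the two limits coincide.

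Suppose that $b=0$ or $d_b\neq0$. Then $x_b$ and $x_b'$ are values of the same function, $h$ or $f_{d_b}$, at two points at distance $|s_b|$. This function is piecewise linear with slopes $\pm1$, and its modulus at each corner is at least $\ell_b/2$. A corner between the two points would make $b$ decisive. Hence $x_b'=x_b\pm s_b$. If $d_b=d_b'=0$, there is nothing to prove.

Finally, suppose that $r:=d_b'\neq0$. Then $x_b=x_{b-1}$ and $x_b'=f_r(x_b\pm s_b\pm r)$ for some choice of signs. If $|x_b|>4r$, then $b$ is decisive because $|x_b'-x_b|<3r$. So $|x_b|\le4r<\ell_{b-1}/2$, and \eqref{digits} shows that $|x_b|=\dist(q,\ell_{b-1}\zbb)$. By our assumption, $|x_b|<r/4$. Now \eqref{zig} gives $x_b'=x_b\pm s_b$.

(ii) Suppose that the expression vanishes for both $\sigma$ and $\sigma'$. Letting $b\to\infty$ in \eqref{digits} and subtracting, we get $\sum_bm_b(d_b+d_b')\in\frac12\zbb$, where the $m_b$ are integers, $|m_b|\le2$, and $m_b=\sigma_b-\sigma_b'$ whenever $d_b'\neq0$. By \eqref{lac}, the sum has modulus less than $1/2$, so it is zero. By \eqref{lac} again, its first nonzero term would exceed in modulus the sum of the later ones. Hence all terms vanish, and $\sigma_b=\sigma_b'$ whenever $d_b'\neq0$. A subset of $\varSigma$ on which infinitely many coordinates are fixed is null.
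\end{proof}

Split $\nbb$ into pairwise disjoint infinite sets $J_1,J_2,\ldots$. Let
\begin{align*}
\varOmega_n=\prod_{b\in J_1\cup\cdots\cup J_n}D_b
\end{align*}
with the product measure. We regard $\varOmega_n$ as a subset of $\mathcal D$ by setting the other coordinates equal to $0$. Let $\varOmega$ be the disjoint union of the $\varOmega_n$. Our system and observable are
\begin{align}\label{system}
\hh=L^2(\rbb)\otimes L^2(\varOmega),\qquad Ef=\mathbf 1_{\{z>0\}}f.
\end{align}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $\lambda\in(0,1)$, let $\hh$ and $E$ be as in \eqref{system}, and let $S$ be the translation group on $\hh$. Then
\begin{enumerate}
\item[(i)] $E$ does not commute with $S$,
\item[(ii)] $E$ has a repeatable measurement which conserves $S$.
\end{enumerate}
Moreover, the measurement can be chosen so that $\kk$ is separable and $\|R_t\xi-\xi\|^2\le4\lambda$ for all $t\in\rbb$.
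\end{thm}
\begin{proof}
(i) Since $|z-h|\le1/198$, we have $z>0$ for $|q-\frac14|<\frac18$ and $z<0$ for $|q+\frac14|<\frac18$. So $E$ does not commute with $S_{1/2}$.

(ii) Write each $d\in\varOmega_n$ as $d=d^-+d^+$, where $d^+$ is the part of $d$ supported in $J_n$. Put $s(d,\sigma)=\sum_b\sigma_bd_b^+$ and $\lcal=L^2(\varSigma)$. Let $F(q,d)$ be the multiplication on $\lcal$ by the indicator of the set
\begin{align*}
\{\sigma\in\varSigma\colon z(q-s(d,\sigma),d^-)>0\}.
\end{align*}
The field $F$ is $1$-periodic in $q$. By the continuity of $z$ and $s$, Lemma \ref{shift}(ii) and dominated convergence, it is strongly continuous at every point of $Y=(\rbb/\zbb)\times\varOmega$. Denote by $\widehat F$ the multiplication by $F$ on $\hh\otimes\lcal=L^2(\rbb\times\varOmega;\lcal)$.

We first construct the random shift. By Proposition \ref{excl}(iii), the infinite tensor product of the spaces $L^2(D_b)\otimes\nn_b$ along the vectors $v_b(0)$ has the form $L^2(\prod_bD_b)\otimes\nn$ with $\nn$ separable. Since $0\le1-\chi_b\le2^{-b}\lambda$, the unit vectors $v(q)=\bigotimes_bv_b(q)$ belong to this space, and
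\begin{align*}
\is{v(q)}{v(q')}=\chi'(q-q'),\qquad\chi':=\prod_b\chi_b\ge1-\lambda.
\end{align*}
The product converges uniformly, so $v$ is continuous. By Proposition \ref{excl}(ii), $v(q)$ vanishes almost everywhere on the set
\begin{align}\label{bad}
\{d\colon\dist(q,\ell_{b-1}\zbb)\in[d_b/4,4d_b]\text{ for some }b\}.
\end{align}
For each $n$ we regard $v(q)$ as an element $v^{(n)}(q)$ of $L^2(\prod_{b\in J_n}D_b;\ell^2)$, identifying the product of all the remaining tensor factors with $\ell^2$.

Define $V_1\colon\hh\to\hh\otimes\lcal\otimes\ell^2$ by
\begin{align*}
(V_1f)(q,d,\sigma)=f\big(q-s(d,\sigma),d^-\big)\,v^{(n)}\big(q-s(d,\sigma)\big)(d^+),\quad d\in\varOmega_n,\ n\ge2,
\end{align*}
and by $(V_1f)(q,d,\sigma)=0$ for $d\in\varOmega_1$. Thus $V_1$ multiplies the part of $f$ over $\varOmega_{n-1}$ by the unit vector $v^{(n)}(q)$, and then performs a measure preserving substitution which commutes with translations. Hence $V_1$ is an isometry and
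\begin{align}\label{cov1}
V_1^*(S_t\otimes I\otimes I)V_1=\chi'(t)S_t.
\end{align}
Furthermore,
\begin{align}\label{rep1}
V_1E=(\widehat F\otimes I)V_1=(E\otimes I\otimes I)V_1.
\end{align}
The first equality follows from the definition of $F$. For the second, we use the vanishing of $v$ on the sets \eqref{bad} and Lemma \ref{shift}(i). Together with Fubini's theorem they show that $\sgn z(q,d)=\sgn z(q-s(d,\sigma),d^-)$ for almost all $(q,d,\sigma)$ at which $V_1f$ does not vanish.

Now apply Proposition \ref{field} to $F$, obtaining $\ee$, $Q$, $Z$, $\varTheta$ and a function $\chi''\ge1-\lambda$. Let $V_2\colon\hh\otimes\lcal\to\hh\otimes\ee$ be the multiplication by $\varTheta$. It is an isometry, and
\begin{gather*}
V_2(E\otimes I)=(E\otimes I)V_2,\qquad V_2\widehat F=(I\otimes Z)V_2,\\
V_2^*(S_t\otimes Q_t)V_2=\chi''(t)\,S_t\otimes I.
\end{gather*}
Combining these relations with \eqref{cov1} and \eqref{rep1}, we see that the isometry
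\begin{align*}
V=(V_2\otimes I)V_1\colon\hh\to\hh\otimes(\ee\otimes\ell^2)
\end{align*}
satisfies \eqref{rep} and \eqref{cov} with the pointer $Z\otimes I$, the group $Q\otimes I$ and $\chi=\chi'\chi''$. Lemma \ref{dil} gives the required measurement. All spaces involved are separable, and $\|R_t\xi-\xi\|^2=2-2\chi(t)\le4\lambda$.
\end{proof}

\section{Remarks and further results}
The results of Section \ref{secpos} also cover mixed states of the apparatus. It suffices to purify the state and let $U$ and $R$ act trivially on the added factor, which does not change the distribution $\mu$ in Corollary \ref{logm}. They cover unsharp pointers as well. Indeed, if $0\le Z\le I$ and $V^*(I\otimes Z)V=E$, then $(I\otimes Z)V=VE$, and $Z$ can be replaced by the projection onto $\ker(I-Z)$.

Continuous spectrum plays no role in the counterexample. The functions $z$ and $v$ are $1$-periodic in $q$. So $L^2(\rbb)$ can be replaced by $L^2(\rbb/\zbb)$ both in \eqref{system} and, with $\delta<1/2$, in the proof of Proposition \ref{field}. The groups $S$ and $R$ then become periodic. Thus the WAY theorem also fails for the angular momentum of a rotor with internal degrees of freedom.

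By \cite{k-t}, the pointer in Theorem \ref{main} cannot satisfy the Yanase condition. Hence repeatability and the Yanase condition, which lead to the same conclusion for bounded conserved quantities, do not do so in general. By Corollary \ref{logm}, the state of our apparatus has infinite logarithmic moments of all orders greater than $2$. We do not know whether the exponent $2$ is optimal, or whether there is a counterexample with a semibounded conserved quantity.

\end{document}
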